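# Self-sustained primary production around an island in a biologically poor current

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the Canary wake have shown that an island can incubate plankton blooms in very poor water. We study this effect analytically in the same nutrient–phytoplankton–zooplankton model. Let $f$ be the fraction of the ambient concentrations carried by the inflow, and $D$ the eddy diffusivity. We prove three results. a) At the Canary parameter values the incubator needs no seeding by the current: production in the wake has a positive lower bound that is independent of $f$ and holds at $f=0$. b) For every incompressible flow past a no-slip island, steady or not, total production is at least of order $D^{1/4}+1/\ln(1/f)$ when $D$ and $f$ are small. c) An explicit flow attains this order, so the bound cannot be improved. The lower bounds rest on the fact that the square root of the primary production obeys a closed inequality of Fisher type, whatever the flow.

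## 1 Introduction

Plankton in an ocean current must grow before it is carried away. Islands alter this balance because they detain part of the passing water. Sandulescu et al. (2008) coupled a kinematic model of the Canary wake to a nutrient–phytoplankton–zooplankton (NPZ) food chain. When they lowered the production of the incoming water by a factor of about 7000, production in the wake fell by only 40% to 85%, and blooms appeared in the vortices. They attributed this *incubator* effect to the growth of incoming plankton during long stays near the island (see also Sandulescu et al., 2007). Later numerical work added competing species (Bastine and Feudel, 2010) and intermittent upwelling (Guseva and Feudel, 2020).

Sustained activity in open flows is known for simpler kinetics. Examples are excitable plankton (Hernández-García and López, 2004), a single growing scalar (Straube and Pikovsky, 2007) and chemical fronts attached to an obstacle (Chevalier et al., 2017). The closest study is that of Jaccod et al. (2021). They simulated a model without nutrients, with both populations at equilibrium in the inflow, and found permanent blooms that appear to start in the boundary layer of the island. For a passive scalar at a steady no-slip stagnation point, Linga et al. (2026) obtained a retention time proportional to $D^{-1/3}$. To our knowledge, no lower bound on production has been proved for the nutrient-limited wake model, and no law is known for its dependence on the inflow.

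We ask (i) whether the incubator only amplifies what the current supplies, (ii) how its production varies as the inflow becomes poorer, and (iii) which feature of the flow is responsible. We find that the Canary incubator sustains itself. For any no-slip island, production can fall at most logarithmically with the inflow, down to a floor of order $D^{1/4}$. Neither vortices nor upwelling are needed. In contrast, potential flow along a slipping coast washes the plankton out.

Section 2 specifies the model. Section 3 derives the basic inequality and applies it, first to the Canary wake and then to general islands. Section 4 gives the conclusions, and two appendices construct the comparison functions.

## 2 Modeling framework

The fluid domain $\Omega$ is a rectangle from which an island with a smooth coast has been removed. Time is measured in days, length in units of $r=25$ km, and concentration in mmol N m$^{-3}$. We write $n$ for the distance to the coast. The upwelling region and the outer boundary lie in $n>0.6$.

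### 2.1 The velocity field

The velocity $\mathbf v(x,y,t)$ is bounded, incompressible and tangent to the coast. We call it a *no-slip flow* if, for some constant $a>0$,

$$|\mathbf v\cdot\nabla n|\le a n^2 \tag{1}$$

at all times in a fixed neighborhood of the coast. By incompressibility, (1) holds whenever $\mathbf v$ vanishes on the coast and has bounded second spatial derivatives.

In the *Canary flow* (Jung et al., 1993; Sandulescu et al., 2006) the island is the unit disc and $\mathbf v=(\partial_y\Psi,-\partial_x\Psi)$, with

$$\Psi=m(n)\,\big[u_0\,s\,y+V+u_E(x-1)_+\big],\qquad m=1-e^{-n^2},\qquad s=1-e^{-(x-1)^2-y^2}, \tag{2}$$

$$V=w\sum_{i=1}^2(-1)^i\sin(\pi\tau_i)\,e^{-(x-1-6\tau_i)^2-(y-y_i(t))^2}.$$

Here $\tau_1=t/30 \bmod 1$ and $\tau_2=(\tau_1+\tfrac12)\bmod 1$. The transverse vortex positions $y_i(t)$ may be any measurable functions, so random tracks are included. The values $u_0=0.18$ m/s, $w_H=55\times10^3$ m$^2$/s and $D=10$ m$^2$/s of Sandulescu et al. (2008) become

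$$u_0=0.62208,\qquad w_H=7.6032,\qquad D=0.0013824. \tag{3}$$

We allow any vortex strength $0\le w\le w_H$ and any Ekman speed $u_E$ up to $0.02$ m/s.

For the circular island we use coordinates $x=-\rho\cos\theta$, $y=\rho\sin\theta$, with $\rho=1+n$. The upstream point of the coast is $n=\theta=0$, and

$$\mathbf v\cdot\nabla n=-\rho^{-1}\partial_\theta\Psi,\qquad \mathbf v\cdot\nabla\theta=\rho^{-1}\partial_\rho\Psi. \tag{4}$$

In particular, the flow (2) satisfies (1).

### 2.2 The NPZ model

Define the nutrient limitation $h$, the primary production $PP$, the grazing $G$ and the specific grazing rate $q$ by

$$h=\frac{N}{k_N+N},\qquad PP=\beta hP,\qquad G=\frac{\alpha\eta P^2Z}{\alpha+\eta P^2},\qquad q=\frac GP\le\eta PZ .$$

The kinetics, based on Oschlies and Garçon (1999), are

$$\begin{aligned}
F_N&=S(N_0-N)-PP+\mu_N\big[(1-\gamma)G+\mu_PP+\mu_ZZ^2\big],\\
F_P&=PP-G-\mu_PP,\\
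F_Z&=\gamma G-\mu_ZZ^2 .
\end{aligned}$$

The vertical exchange rate is $S=S_h$ in the upwelling and $S=S_l$ elsewhere. We keep all the parameter values of Sandulescu et al. (2008):

| $\beta$ | $\eta$ | $\gamma$ | $\alpha$ | $S_l$ | $S_h$ | $k_N$ | $\mu_N$ | $\mu_P$ | $\mu_Z$ | $N_0$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 0.66 | 1 | 0.75 | 2 | 0.00648 | 0.648 | 0.5 | 0.2 | 0.03 | 0.2 | 8 |

The ambient state is $(N_{amb},P_{amb},Z_{amb})=(0.185,0.355,0.444)$, with $PP_{amb}=0.0633$.

### 2.3 Complete model and input conditions

With $\mathcal L=\partial_t+\mathbf v\cdot\nabla-D\nabla^2$ and $D>0$, the model is

$$\mathcal LN=F_N,\qquad \mathcal LP=F_P,\qquad \mathcal LZ=F_Z. \tag{5}$$

On a part $\Gamma_{in}$ of the outer boundary that contains the upstream edge, we prescribe

$$(N,P,Z)=f\,(N_{amb},P_{amb},Z_{amb}),\qquad 0\le f\le1 .$$

The normal derivatives vanish on the coast and on the rest of the outer boundary. Equations and inequalities are understood in the usual weak sense.

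Initially, $N$ and $P$ exceed some positive constant, which may be arbitrarily small, and

$$0\le Z\le7.5,\qquad N+P+Z\le M:=808. \tag{6}$$

The maximum principle preserves nonnegativity. It also preserves (6), because $F_Z\le\mu_ZZ(7.5-Z)$ and

$$F_N+F_P+F_Z\le S_hN_0-S_l(N+P)\le S_l\,(807.5-N-P-Z).$$

Solutions therefore exist for all time.

The ratios $F_N/N$ and $F_P/P$ are bounded below. Hence, on bounded time intervals, $N$ and $P$ are bounded away from zero on compact subsets of $\overline\Omega$ that avoid the outer boundary. If $f>0$, this holds on all of $\overline\Omega$.

Below, "eventually" means at all times after some finite time, which may depend on the solution.

## 3 Results

### 3.1 Primary production and plankton dynamics

Phytoplankton need not grow when it is rare, since it decays in water without nutrients. In such water, however, the relative growth rate of the nutrient is large. The product $PP=\beta hP$ benefits from both effects. Set

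$$U=\sqrt{PP},\qquad PP_*=U_*^2=1.3\times10^{-3},\qquad \sigma=0.135,\qquad\lambda=0.133 .$$

**Lemma 1.** *For every flow, every $D$ and every $f$,*

$$\mathcal LU\ge\sigma U\qquad\text{wherever } 0<U\le U_*. \tag{7}$$

*Proof.* All species have the same diffusivity. For a smooth concave function $J(N,P)$, the chain rule therefore gives

$$\mathcal LJ\ge J_NF_N+J_PF_P. \tag{8}$$

This is the observation behind the theory of convex invariant sets (Weinberger, 1975). The function $U$ is concave, being the geometric mean of the concave functions $\beta h(N)$ and $P$. Since $h'/h=(1-h)/N$,

$$\frac{2\mathcal LU}{U}\ge\beta h-\mu_P-q+\frac{1-h}{N}\big[S(N_0-N)-PP\big].$$

We have $1/N=(1-h)/(k_Nh)$. Together with (6), this gives

$$q+\frac{1-h}{N}PP\le\Big(\frac{7.5\,\eta}{\beta}+\frac1{k_N}\Big)\frac{PP}{h}\le\frac{13.4\,PP_*}{h}=\frac{0.01742}{h}.$$

Put $\nu=S_lN_0/k_N=0.10368$. If $N\le N_0$, we may replace $S$ by $S_l$, and

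$$\begin{aligned}
\frac{2\mathcal LU}{U}&\ge(\beta+\nu+S_l)\,h+\frac{\nu-0.01742}{h}-(2\nu+S_l+\mu_P)\\
&\ge2\sqrt{0.77016\times0.08626}-0.24384>0.27 .
\end{aligned}$$

If $N>N_0$, then $h>16/17$, and $2\mathcal LU/U\ge0.62-0.03-0.019-S_h/17>0.27$. ∎

To use (7), it suffices to find a passive profile that the flow removes at a rate below $\sigma$.

**Lemma 2.** *Let $K$ be a Lipschitz subdomain of $\Omega$ whose closure avoids the outer boundary, or let $K=\Omega$ and $f>0$. Let $\Gamma$ be the part of $\partial K$ on which the model imposes no zero-derivative condition. Let $\varphi(x,y)$ have a Lipschitz gradient, with $0\le\varphi\le1$ and zero normal derivative on $\partial K\setminus\Gamma$. Suppose that $\mathcal L\varphi\le\lambda\varphi$ in $K$, and that eventually $U\ge U_*\varphi$ on $\Gamma$. Then eventually $U\ge U_*\varphi$ in $K$.*

*Proof.* Choose $t_0$ after which the boundary inequality holds, and put

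$$\varepsilon(t)=\min\Big\{U_*,\ e^{(\sigma-\lambda)(t-t_0)}\inf_KU(\cdot,t_0)\Big\}.$$

Then $\mathcal L(\varepsilon\varphi)\le\sigma\varepsilon\varphi$. The function $\zeta=(\varepsilon\varphi-U)_+$ vanishes at $t_0$ and on $\Gamma$. Where $\zeta>0$ we have $U<U_*$, so (7) applies. Testing the difference of the two inequalities with $\zeta$ gives

$$\frac12\frac{d}{dt}\int_K\zeta^2\le\int_K\big(\sigma\zeta^2+|\mathbf v|\,\zeta|\nabla\zeta|-D|\nabla\zeta|^2\big)\le\Big(\sigma+\frac{\sup|\mathbf v|^2}{4D}\Big)\int_K\zeta^2 .$$

Thus $\zeta\equiv0$. Finally, $\varepsilon(t)$ reaches $U_*$ in finite time. ∎

On $\Gamma_{in}$ we have $PP\ge f^2PP_*$. Taking $K=\Omega$ and $\varphi\equiv f$ shows that eventually

$$U\ge fU_*\quad\text{throughout }\Omega. \tag{9}$$

We will also use a bounded form of (7). With $u=\min\{U/U_*,1\}$ and $Y=u-u^2/2$, the chain rule gives

$$\mathcal LY\ge\sigma u(1-u)+D|\nabla u|^2\ge0. \tag{10}$$

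### 3.2 The Canary wake without seeding

**Theorem 1.** *Consider the Canary flow with the values (3). For every $w\in[0,w_H]$, all vortex tracks and every $f\in[0,1]$, including $f=0$, the following hold.*

*(a) Eventually $PP\ge PP_*$ at the upstream point of the coast.*

*(b) For every compact set $A\subset\Omega$ there is $c_A>0$ such that eventually $PP\ge c_A$ throughout $A$. The constant does not depend on $f$, $w$, the tracks or the initial state.*

*(c) $\limsup_{t\to\infty}\sup_\Omega P>P_{amb}/3$.*

The set $A$ may be any part of the wake, on either side of the island, including the region crossed by the vortices. The level $PP_*$ is about 150 times the production of the low inflow $f=0.01$ of Sandulescu et al. (2008). Part (c) shows that the phytoplankton repeatedly reaches concentrations of ambient order.

*Proof.* Let $K=\{0<n<0.512,\ |\theta|<\pi/3\}$. Appendix A constructs a function $\varphi$ with $\mathcal L\varphi\le\lambda\varphi$ and $0<\varphi\le1$ in $K$. It equals 1 at the upstream point, has zero normal derivative on the coast, and vanishes on the rest of $\partial K$. By Lemma 2, eventually $U\ge U_*\varphi$. This proves (a).

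For (b) we use the weak Harnack inequality (Trudinger, 1968), iterated along a chain of cylinders. It states that a bounded nonnegative weak supersolution $Y$ of $\mathcal LY=0$ satisfies

$$\inf_{A\times[t+2,t+3]}Y\ge c\int_t^{t+1}\!\!\int_BY$$

for any closed disc $B\subset\Omega$. Here $c>0$ depends only on $A$, $B$, $\Omega$, $D$ and a bound for $|\mathbf v|$. Apply this to (10) with $B\subset K$. Eventually $Y\ge\varphi/2$ on $B$, while $U\ge U_*Y$ everywhere. The velocity bound is uniform over the flows considered, so (b) follows.

Suppose that (c) fails. The boundary condition then forces $f\le1/3$, so $Z\le0.148$ on $\Gamma_{in}$. Moreover, eventually $P\le p:=0.119$, and hence

$$F_Z\le\mu_ZZ\,(3.75\,p^2-Z)\le\mu_ZZ\,(0.149-Z).$$

Comparison with the logistic equation shows that eventually $Z\le0.15$.

Now apply (8) in $K$ to $J=\sqrt{NP}$. Eventually

$$\begin{aligned}
\frac{2\mathcal LJ}{J}&\ge\beta h-\mu_P-0.15\,\eta p+\nu\frac{1-h}{h}-S_l-\frac{\beta p}{k_N}(1-h)\\
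&=0.81708\,h+\frac{0.10368}{h}-0.31509\ \ge\ 0.267 .
\end{aligned}$$

Since $0.267/2=\lambda+0.0005$, the maximum principle gives $J\ge\varepsilon e^{0.0005t}\varphi$ at large times, for some $\varepsilon>0$. This contradicts (6). ∎

The no-slip coast cannot be dispensed with.

**Proposition 1.** *Keep $u_0$ and $D$ as in (3), but take the potential flow $\Psi=u_0(\rho-\rho^{-1})\sin\theta$. Let $\Gamma_{in}$ be the whole outer boundary. Then $P\le C(f+e^{-0.3t})$, with $C$ independent of $f$. In particular, the phytoplankton dies out when $f=0$.*

The proof is in Appendix B.

### 3.3 Dependence on the inflow and on diffusion

We now allow any smooth island and any no-slip flow. Put

$$\ell=D^{1/4}+\frac1{\ln(1/f)},\qquad b=\max\{b_1,b_2\},\qquad b_1=\frac{(\lambda D)^{1/4}}{2\sqrt a},\qquad b_2=\frac{\lambda}{16\,a\ln(1/f)},$$

where $1/\ln(1/f)=0$ if $f=0$. The width $b$ is comparable to $\ell$.

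Let $\Pi_-$ and $\Pi_+$ be the lower and upper limits, as $T\to\infty$, of the mean total production $T^{-1}\int_0^T\!\int_\Omega PP$. From here on, the positive constants $c$ and $C$ are independent of $D$, $f$ and the initial state.

**Theorem 2.** *There is $\ell_0>0$, depending only on the geometry and on the data in (1), such that the following hold for $\ell\le\ell_0$.*

*(a) Eventually $PP\ge PP_*$ throughout the coastal band $n\le b$.*

*(b) The mean of $PP$ over this band has lower long-time average at least $0.6\,PP_{amb}$. Consequently,*

$$\Pi_-\ge c\Big(D^{1/4}+\frac1{\ln(1/f)}\Big). \tag{11}$$

*(c) Let $\mathcal R\subset\Omega$ be any fixed smooth ring surrounding the island. The lower long-time average of $\int_{\mathcal R}PP$ is at least $c_{\mathcal R}D$, where $c_{\mathcal R}>0$ depends only on the geometry, the ring and $\sup|\mathbf v|$.*

*Proof of (a).* Near the coast $|\nabla^2n|\le C$. By (1), a nonincreasing function $\varphi(n)$ satisfies

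$$\mathcal L\varphi\le(an^2+CD)\,|\varphi'|-D\varphi''. \tag{12}$$

First suppose that $b=b_1$. Put $\xi=(n-b)\sqrt{\lambda/D}$. Let $\varphi=1$ for $\xi\le0$, and

$$\varphi=e^{-\xi/2}\Big(\cos\frac{\sqrt3\,\xi}2+\frac1{\sqrt3}\sin\frac{\sqrt3\,\xi}2\Big)\qquad\text{for }0\le\xi\le\xi_1=\frac{4\pi}{3\sqrt3}.$$

On this interval $\varphi$ decreases from 1 to 0, starts with zero slope, and solves $D\varphi''+\sqrt{\lambda D}\,\varphi'+\lambda\varphi=0$.

We have $ab^2=\sqrt{\lambda D}/4$, and the interval has width $O(\sqrt D)=o(b)$. For small $D$ it follows that $an^2+CD\le\sqrt{\lambda D}$ on $K=\{\xi<\xi_1\}$. Hence $\mathcal L\varphi\le\lambda\varphi$, and Lemma 2 applies.

Next suppose that $b=b_2\ge b_1$. With $\Lambda=\ln(1/f)$, take

$$\varphi=\exp\big[-\Lambda\,(n-b)_+^2/b^2\big]\qquad\text{on }K=\{n<2b\}.$$

At $n=2b$ we have $\varphi=f$, so (9) supplies the boundary inequality. Since $\Lambda=\lambda/(16ab)$, (12) gives

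$$\frac{\mathcal L\varphi}{\varphi}\le(4ab^2+CD)\frac{2\Lambda}{b}+\frac{2D\Lambda}{b^2}\le\frac\lambda2+\frac{CD}{b^3}\le\frac\lambda2+CD^{1/4}\le\lambda .$$

Lemma 2 applies again.

*Proof of (b).* Let $\chi=\chi_0(n/b)$, where $\chi_0$ is smooth and nonincreasing, equals 1 on $[0,0.99]$ and vanishes on $[1,\infty)$. Let $t_0$ be a time after which (a) holds. Denote by $\langle\cdot\rangle$ the spatial average with weight $\chi$, further averaged over $[t_0,T]$. We let $T\to\infty$ along any sequence for which the averages below converge.

If $J$ is bounded in the band and has zero normal derivative on the coast, integration by parts gives

$$|\langle\mathcal LJ\rangle|\le C\,(ab+D/b^2)\sup|J|\le C\ell\,\sup|J|. \tag{13}$$

Write $X=\langle PP\rangle$. The choices $J=P$ and $J=Z$ give $\langle G\rangle\le X+C\ell$ and $\langle Z^2\rangle\le3.75X+C\ell$. Since $q^2\le\eta GZ$, Hölder's inequality yields

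$$\langle q\rangle\le\langle G\rangle^{1/2}\langle Z^2\rangle^{1/4}\le1.392\,(X+C\ell)^{3/4}.$$

Birch et al. (2007) used the budget of $\ln P$ to obtain bounds for the Fisher equation. We add a nutrient term:

$$J=\ln P+\kappa\ln(k_N+N),\qquad \kappa=\frac{\beta k_N}{S_l(k_N+N_0)} .$$

By (a) and (6), this $J$ is bounded in the band by an absolute constant. The value of $\kappa$ is chosen so that

$$\kappa S_l\frac{N_0-N}{k_N+N}=\beta\big[h(N_0)-h(N)\big].$$

Inequality (8) therefore gives $\mathcal LJ\ge\beta h(N_0)-\mu_P-q-(\kappa/k_N)PP$. By (13),

$$0.591\le11.99\,X+1.392\,(X+C\ell)^{3/4}+C\ell .$$

At $X=0.0385$ and $\ell=0$, the right side is less than $0.583$. Thus $X\ge0.0385$ for small $\ell$.

As $b\to0$, the set $\{n\le0.99b\}$ occupies a fraction of the band that tends to $0.99$. The unweighted mean is therefore at least $0.038>0.6\,PP_{amb}$ for small $\ell$. The band has area at least $cb$, which gives (11).

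*Proof of (c).* We use the balance of reaction and dissipation from the theory of bulk burning rates (Constantin et al., 2000). Let $I(u)=\int_0^u\sqrt{z(1-z)}\,dz$. By (10),

$$\mathcal LY\ge2\sqrt{\sigma D}\,|\nabla I(u)| .$$

Let $O$ be the fluid region between the coast and a smooth closed curve that runs around the island in the interior of $\mathcal R$. Multiply by a fixed nonnegative cutoff that equals 1 on $O$ and falls to zero within $\mathcal R$, and integrate by parts. With bars denoting limits of time averages, and using $Y\le u$, we obtain

$$\sqrt D\ \overline{\int_O|\nabla I(u)|}\le C\,\overline{\int_{\mathcal R}u}.$$

By (a), eventually $u=1$ on the coast. Poincaré's inequality then gives $\int_O[I(1)-I(u)]\le C\int_O|\nabla I(u)|$. Since $I(u)\le u$,

$$I(1)\,|O\cap\mathcal R|\le(1+CD^{-1/2})\,\overline{\int_{\mathcal R}u}.$$

Thus the mean of $u$ over $\mathcal R$ is at least $c\sqrt D$. As $PP\ge PP_*u^2$, the Cauchy–Schwarz inequality proves (c). ∎

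Neither term in (11) can be replaced by one of larger order.

**Theorem 3.** *Take the circular island and the no-slip flow $\Psi=u_0\,m(n)\,y$. Let $\Gamma_{in}$ be the whole outer boundary. For all sufficiently small $D>0$ and $f\ge0$,*

$$c\Big(D^{1/4}+\frac1{\ln(1/f)}\Big)\le\Pi_-\le\Pi_+\le C\Big(D^{1/4}+\frac1{\ln(1/f)}\Big).$$

The lower bound is (11), and the upper bound is proved in Appendix B.

The two terms have simple interpretations. Water at distance $n$ from the coast stays nearby for a time at least of order $1/(an)$, while the incoming seed needs a time of order $\ln(1/f)/\lambda$ to grow. Equating these times gives the width $b_2$. The width $b_1$ is the distance at which the normal velocity $an^2$ becomes comparable to the front speed $\sqrt{\lambda D}$. Within that distance the population can reseed itself.

## 4 Conclusions

The island incubator has two regimes. When $\ln(1/f)$ is large but small compared with $D^{-1/4}$, amplification of the inflow guarantees a production of order $1/\ln(1/f)$. The production of the incoming water is only of order $f^2$. For poorer inflow, a self-sustained coastal population guarantees a production of order $D^{1/4}$. These bounds hold for every no-slip flow and are the best possible for that class. At the actual Canary parameters, a separate estimate with explicit constants shows that the wake stays productive even with sterile inflow.

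The results have limits. Theorems 2 and 3 are asymptotic, and particular flows, such as those with closed recirculation, may produce more than (11). The constant in Theorem 1(b) is not explicit, so we do not recover the percentages found in the simulations or the location of the maxima in the vortex cores. The lower bounds also use the equality of the diffusivities, as assumed in the original model.

## Appendix A. The coastal profile for the Canary flow

We work in $K=\{0<n<0.512,\ |\theta|<\pi/3\}$, where the Ekman term vanishes. Put

$$\delta=0.128,\qquad z=n/\delta,\qquad \omega=D/\delta^2=0.084375 .$$

These are length and rate scales of the kind found for a no-slip stagnation point by Linga et al. (2026). Define

$$A(z)=e^{-3z^2/4-z^4/16},\qquad \varphi=\frac{A(z)-A(4)}{1-A(4)}\,\cos\frac{3\theta}2 .$$

The boundary properties used in Theorem 1 are immediate. It remains to show that $\mathcal L\varphi\le\lambda\varphi$. All the bounds below are symmetric in $\theta$, so we take $\theta\ge0$.

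**The vortices.** Let $d=1+\cos\theta\in[3/2,2]$. A vortex with phase $\tau$ is at distance at least $d+6\tau$. Its contribution to $|\nabla V|$ is at most

$$2\pi w\tau(d+6\tau)e^{-(d+6\tau)^2}\le2\pi wd\,e^{-d^2}\,\tau e^{-(12d-6/d)\tau}\le\frac{2\pi w_H\,e^{-d^2}}{e\,(12-6/d^2)}\le1.885\,e^{-d^2}.$$

At each instant one of the two vortices has $\tau\ge1/2$. It is at distance at least $4.5$ and contributes less than $10^{-6}$. Also, at distance at least $3/2$, a Gaussian of this form is at most one third of the modulus of its gradient. Hence

$$|\nabla V|\le E,\qquad |V|\le E/3,\qquad\text{where } E:=1.89\,e^{-(1+\cos\theta)^2}.$$

**The velocity.** In $K$ we have $s=1-\exp(-\rho^2-1-2\rho\cos\theta)$. Thus $u_0s\ge0.59$, $\partial_\rho s\ge0$ and $\partial_\theta s\le0$. By (4) and $m\le n^2$,

$$-\mathbf v\cdot\nabla n\le n^2(u_0\cos\theta+E)\le0.657\,n^2\le(D/\delta^3)\,n^2. \tag{A1}$$

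The middle inequality holds because $u_0\cos\theta+E$ is convex in $\cos\theta\in[1/2,1]$, with endpoint values below $0.511$ and $0.657$. Likewise,

$$\rho\,\mathbf v\cdot\nabla\theta\ge m'\,(0.59\sin\theta-E/3)+m\,(0.59\sin\theta-E). \tag{A2}$$

**Angular terms.** Angular diffusion contributes at most $9D/4<0.0032$ to $\mathcal L\varphi/\varphi$. Angular advection contributes $-\tfrac32\tan(3\theta/2)\,\mathbf v\cdot\nabla\theta$.

For $\theta\ge\pi/6$ the advective contribution is nonpositive by (A2), since $E<0.2$. For $\theta\le\pi/6$ we have $E<0.06$, and $\tan(3\theta/2)\le2\sin\theta$ by convexity. Moreover $0\le m'\le1$ and $0\le m\le0.27$. Maximizing each term over $\sin\theta$ bounds the contribution by

$$\frac{3\,(0.02^2+0.27\times0.06^2)}{4\times0.59}<0.0018 .$$

**Radial terms.** Let $j=-A'/A=3z/2+z^3/4$. By (A1), the radial part of $\mathcal L$ applied to $A(z)-A(4)$ is at most $\omega QA$, where

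$$Q=j'-j^2+(z^2+\delta)j=\frac32-\frac{z^4}8+j\Big[\delta-z\Big(1-\frac z2\Big)^2\Big].$$

There are three ranges.

- For $z\le0.2$, we have $Q\le\tfrac32+1.51\,z\,(\delta-0.81z)_+<1.508$.
- For $0.2\le z\le1.3$, we have $z(1-z/2)^2\ge0.159>\delta$, so $Q\le\tfrac32$.
- For $z\ge1.3$, we have $z^4/(8j)=z^3/(12+2z^2)>0.14>\delta$, so $Q\le\tfrac32$.

In addition, $Q<0$ for $z\ge3$, while $A(4)/A(z)<e^{-16}$ for $z\le3$. It follows that $QA\le1.51\,[A(z)-A(4)]$ on $[0,4]$.

Adding the contributions gives

$$\mathcal L\varphi\le(1.51\,\omega+0.0032+0.0018)\,\varphi\le0.1325\,\varphi\le\lambda\varphi .\qquad ∎$$

## Appendix B. Upper bounds

Both proofs use $\mathcal LP\le\beta P$ and the identity

$$e^{-W}\mathcal Le^{W}=\mathbf v\cdot\nabla W-D\nabla^2W-D|\nabla W|^2, \tag{B1}$$

valid for time-independent $W$.

### B.1 Proof of Proposition 1

Put $\xi=\ln\rho$. Then $\mathbf v=\nabla\phi$, where $\phi=-2u_0\cosh\xi\cos\theta$ is harmonic, and

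$$\rho^2|\mathbf v|^2=4u_0^2(\sinh^2\xi+\sin^2\theta).$$

Let

$$\phi_1=1.6\,u_0\big(\cosh\xi+\tfrac12\sin^2\theta\big),\qquad W=\frac{\phi-\phi_1}{2D}.$$

The normal derivative of $W$ vanishes on the coast. Direct differentiation gives $|\nabla\phi_1|^2\le0.64|\mathbf v|^2$ and $\rho^2\nabla^2\phi_1\ge3.2\,u_0(1-\sin^2\theta)$.

We have $0.36\,u_0^2/D>100$ and $1.6\,u_0>0.995$. Therefore (B1) becomes

$$\frac{|\mathbf v|^2-|\nabla\phi_1|^2}{4D}+\frac{\nabla^2\phi_1}2\ \ge\ \frac{100\sinh^2\xi+0.995}{\rho^2}=25(1-\rho^{-2})^2+0.995\rho^{-2}>0.98 .$$

Since $0.98>\beta+0.3$, the function $C_0(f+e^{-0.3t})e^W$ is a supersolution of $\mathcal LP=\beta P$. For large $C_0$, independent of $f$, it dominates the initial and boundary data. The maximum principle completes the proof. ∎

### B.2 Proof of the upper bound in Theorem 3

Write $\Psi=R(n)\sin\theta$, with $R=u_0\rho\,m$ and $|\theta|\le\pi$. On the bounded domain, $c\,n^2\le R\le C_1n^2$ and $c\,n\le R'\le Cn$, and $R''$ is bounded.

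Let $\epsilon=k\ell$, where $k$ is a large constant fixed below and $\ell$ is small. We build a supersolution on $\{n>\epsilon\}$ from two functions. The constants in their estimates do not depend on $k$.

**A function that increases along the flow.** Put

$$\tau=\Big(\frac1n-\frac2\epsilon\Big)\cos\theta+\frac2\epsilon .$$

For $n\ge\epsilon$ we have $0\le\tau\le4/\epsilon$, $|\nabla\tau|\le C\epsilon^{-2}$ and $|\nabla^2\tau|\le C\epsilon^{-3}$. Since $2/\epsilon-1/n\ge1/n$, (4) gives

$$\mathbf v\cdot\nabla\tau\ge\frac{R}{\rho n^2}\cos^2\theta+\frac{R'}{\rho n}\sin^2\theta\ge c_0>0 .$$

**A cutoff that does not increase along the flow.** Let $g=\cos(\theta/2)$. By (4),

$$\mathbf v\cdot\nabla g=-\frac{R'}\rho\,g\sin^2\frac\theta2\le0,\qquad \mathbf v\cdot\nabla(Rg)=-\frac{RR'}\rho\,g^3\le0 .$$

Choose a smooth nondecreasing $\chi_1$ that equals 0 on $(-\infty,1]$ and 1 on $[2,\infty)$. Set

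$$H=\chi_1\Big(\frac g\epsilon\Big)\,\chi_1\Big(\frac{Rg}{C_1\epsilon^2}\Big).$$

Then $H$ is smooth, $\mathbf v\cdot\nabla H\le0$, and $H=0$ on $n=\epsilon$.

On the support of $H$ we have $n\ge\epsilon$ and $g\ge\epsilon$. There the first and second derivatives of $Rg$ are bounded by $CRg/\epsilon$ and $CRg/\epsilon^2$. The second factor of $H$ varies only where $Rg\le2C_1\epsilon^2$. Hence $|\nabla H|\le C/\epsilon$ and $|\nabla^2H|\le C/\epsilon^2$.

The set $\{H<1\}$ is contained in $\{g<2\epsilon\}\cup\{n<C\epsilon g^{-1/2}\}$. Its area is at most $C\epsilon$, because $g^{-1/2}$ is integrable in $\theta$.

**The supersolution.** Put

$$B=\frac{\beta+2}{c_0},\qquad W=B\tau-\frac{4B+1}{\epsilon}H .$$

By (B1) and $D\le\ell^4$,

$$e^{-W}\mathcal Le^W\ge\beta+2-CD\epsilon^{-4}\ge\beta+2-Ck^{-4}.$$

Fix $k\ge4B+1$ so large that the right side is at least $\beta+1$.

On $n=\epsilon$ we have $W\ge0$, so $Me^W\ge P$ by (6). On the outer boundary, $Me^W\ge Me^{-1/\ell}\ge Mf\ge P$. At $t=0$ we have $P\le M\le Me^{W+1/\ell}$. The maximum principle gives

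$$P\le Me^W\big(1+e^{1/\ell-t}\big)\qquad\text{in }\{n>\epsilon\}.$$

Where $H=1$ we have $W\le-1/\epsilon$. The rest of $\Omega$ has area at most $C\epsilon$, and $P\le M$ there. Since $PP\le\beta P$,

$$\Pi_+\le\beta M\big(C\epsilon+|\Omega|\,e^{-1/\epsilon}\big)\le C\ell .\qquad ∎$$
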